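# The Computability Path Ordering for the Calculus of Constructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the computability path ordering from simple types to System $F_\omega$ and to the Calculus of Constructions with rewriting on objects. The extension is well-founded, is decidable unless a left-hand side has a type-level abstraction as a type argument, and orients the recursors of inductive families with impredicative constructors. It keeps the subterm property of applications at simple types, and we prove that this property cannot be kept beyond them.

## 1 Introduction

The higher-order recursive path ordering (HORPO) of Jouannaud and Rubio [14] proves termination of simply typed rewrite rules together with $\beta$-reduction. Its later version [15] compares terms of different types, and treats a polymorphic rule as the set of its monomorphic instances. Blanqui, Jouannaud and Rubio [5] merged this ordering with the computability closure, so as to handle bound variables and strictly positive inductive types. After a correction prompted by Kop and van Raamsdonk, their definition became the computability path ordering, CPO [6, 7]. Both [5] and [6] end by asking for its generalization to the Calculus of Constructions.

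The closest results are the following. Walukiewicz-Chrząszcz [17] adapted the original HORPO to that calculus, under a restriction on signatures called star dependency. Jouannaud and Li [13] extended CPO to dependent types without impredicativity. Other termination criteria for impredicative calculi use the general schema [4], sized types [3] or interpretations [8]. To our knowledge, no ordering for an impredicative calculus was known to contain CPO. This paper supplies one.

1. There is an obstruction. HORPO and CPO satisfy $F\,x\succ x$, and in System F this comparison is incompatible with $\beta$ beyond simple types (Theorem 1).
2. Nevertheless, a path ordering can be defined on all terms of $F_\omega$, over an arbitrary signature, and it is a reduction ordering (Theorem 2).
3. On simply typed terms it contains core CPO [7] together with the accessibility clauses of [6] (Proposition 1).
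4. Comparisons are decidable for System F, and for $F_\omega$ when no symbol of the left-hand side has a type-level abstraction as a type argument.
5. It orients the recursors of positive inductive families of $F_\omega$. Positivity need not be strict, and constructors may hide types or constrain type indices (Example 2).
6. The object-level rules it orients are strongly normalizing in the Calculus of Constructions, with no assumption of confluence or subject reduction (Theorem 3). This includes the dependent recursors of strictly positive families (Proposition 2).

Two ideas make this possible. The first is to check a right-hand side against the *declared* type of the left-hand head symbol, refined only by what its arguments reveal. The second is to admit exactly one reducibility candidate at each simple type, and all candidates at the other types. The type-sensitive comparisons of CPO and impredicative quantification then fit in one model.

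Several tools are borrowed. The obstruction refines Girard's operator $J$ [11, 12]. Treating type arguments as variables is the idea behind the safeness condition of [4], and our type equations are those of guarded data types [18]. Typing recursive arguments by an approximation of their type comes from Mendler [16] and from type-based termination [2, 3]; we use the inflationary approximations of [1]. The passage from dependent types to $F_\omega$ adapts the translation of Geuvers and Nederhof [10].

## 2 Impredicative Higher-Order Algebras

*Kinds* are generated from $*$ by $\to$. *Types* are the simply kinded $\lambda$-terms over type variables, the constants ${\to}:*\to*\to*$ and $\forall_\kappa:(\kappa\to*)\to*$, and a set of *data symbols* of fixed kinds. Types are identified modulo $\beta\eta$, and occurrences refer to normal forms. A *data type* is a type $D\bar\rho$ of kind $*$ headed by a data symbol.

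Some data symbols of kind $*$ are designated as *sorts*. *Simple types* are generated from the sorts by $\to$; in particular they are closed. *System F types* may also use variables of kind $*$ and $\forall_*$.

A function symbol has a closed declaration $f:\forall\bar\alpha.\,T_1\times\dots\times T_n\Rightarrow T$, where $T$ and the $T_i$ are arbitrary types of kind $*$. We write $T[\bar\sigma]$ for $T\{\bar\alpha\mapsto\bar\sigma\}$. *Terms* are the well-typed expressions of the grammar

$$s::=x\mid\lambda x.s\mid s\,s\mid\Lambda\alpha.s\mid s\,\rho\mid f[\bar\sigma](s_1,\dots,s_n).$$

Variables carry their types, so each term $s$ has a unique type $\mathrm{ty}(s)$. In $\Lambda\alpha.s$, the variable $\alpha$ must not be free in the type of a free variable of $s$. A *substitution* $\gamma$ acts on both type and term variables, and sends $x$ to a term of type $\mathrm{ty}(x)\gamma$. The set of free term variables of $s$ is $\mathrm{Var}(s)$.

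A relation $\succ$ is *monotonic* if $s\succ t$ and $\mathrm{ty}(s)=\mathrm{ty}(t)$ imply $u[s]\succ u[t]$. It is *stable* if $s\succ t$ implies $s\gamma\succ t\gamma$. A *reduction ordering* is a well-founded, monotonic and stable ordering containing $\beta$ and $\eta$ for both $\lambda$ and $\Lambda$.

**Theorem 1.** *Let $\nu$ be a closed System F type in which some type variable has a negative occurrence. No well-founded monotonic relation contains $\beta$ and all pairs $(u\,v,\;v)$ with $u:\nu\to\nu$ and $v:\nu$.*

*Proof.* Let $\bot=\forall\alpha.\alpha$ and let $z$ be a variable of type $\bot$. Fix terms $M:\nu$ and $K:\nu\to\bot$ without free type variables. For a type $\sigma$ with one marked variable occurrence, define $P_\sigma:\sigma$ and $Q_\sigma:\sigma\to\bot$ as follows.

| $\sigma$ | $P_\sigma$ | $Q_\sigma$ |
|---|---|---|
| $\alpha$ | $z\,(\nu\to\alpha)\,M$ | $\lambda y.K\,(z\,(\alpha\to\nu)\,y)$ |
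| $\forall\beta.\sigma'$ | $\Lambda\beta.P_{\sigma'}$ | $\lambda y.Q_{\sigma'}\{\beta\mapsto\nu\}\,(y\,\nu)$ |
| $\sigma_1\to\sigma_2$, mark in $\sigma_2$ | $\lambda y.P_{\sigma_2}$ | $\lambda y.Q_{\sigma_2}\,(y\,(z\,\sigma_1))$ |
| $\sigma_1\to\sigma_2$, mark in $\sigma_1$ | $\lambda y.Q_{\sigma_1}\,y\,\sigma_2$ | $\lambda y.z\,(\sigma_2\to\bot)\,(y\,P_{\sigma_1})$ |

Let $\varphi$ send all free type variables to $\nu$. By induction on $\sigma$, the term $(Q_\sigma P_\sigma)\varphi$ rewrites to a term containing $K\,M$. In the first row this takes one $\beta$-step and two steps from $z\,(\nu\to\nu)\,v$ to $v$. In the other rows, two $\beta$-steps expose the corresponding term for the marked component.

If the mark is negative, $P_\sigma$ depends only on $K$, and $Q_\sigma$ only on $M$. Mark a negative occurrence in $\nu$, and take $K=\lambda x.\,Q_\nu(x)\,x$ and $M=P_\nu(K)$. Then $K\,M\to_\beta Q_\nu(M)\,P_\nu(K)$, which rewrites to a term containing $K\,M$. Monotonicity gives an infinite sequence. $\square$

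Suppose that a reduction ordering satisfies $F\,x\succ x$, with variables $F:\sigma\to\sigma$ and $x:\sigma$, for all $\sigma$ in a set of System F types closed under $\to$. If a type variable, free or bound, occurred in such a $\sigma$, it would occur negatively in $\sigma\to\sigma$. Instantiating free variables by $\bot$ would contradict Theorem 1. So, up to vacuous quantifiers, the set contains only simple types.

## 3 The Impredicative Computability Path Ordering

### 3.1 Ingredients

The quasi-orderings below have well-founded strict parts. Their equivalences are written $\simeq$.

- A *data precedence* $\geq_{\mathcal D}$ on data symbols, in which every sort is strictly below every non-sort.

- A *type ordering* $\geq_{\mathcal T}$ on types of kind $*$, such that $\geq_{\mathcal T}$ and $>_{\mathcal T}$ are stable. We write $\sigma\sqsupseteq\tau$ if $\sigma=\tau$, or if both are simple and $\sigma>_{\mathcal T}\tau$. On simple types we require:

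  - **(T1)** $\sigma\to\tau>_{\mathcal T}\tau$;
  - **(T2)** if $\sigma\to\tau>_{\mathcal T}\rho$, then $\tau\sqsupseteq\rho$, or $\rho=\sigma\to\tau'$ with $\tau>_{\mathcal T}\tau'$;
  - **(T3)** the union of $>_{\mathcal T}$ with the pairs $(\sigma\to\tau,\;\sigma)$ is well-founded;
  - **(T4)** if $A$ is a sort and $A>_{\mathcal T}\rho$, the sorts of $\rho$ are $<_{\mathcal D}A$.

- A *precedence* $\geq_{\mathcal F}$ on function symbols, and a *status*, multiset or lexicographic, for each equivalence class. In a lexicographic class arities are bounded, and each symbol reads its arguments in a fixed order.

Conditions (T1)–(T3) define the admissible orderings of [7], and (T4) then holds if sorts are ordered by the transitive closure of the relation in (T3). Such an ordering extends to all types by declaring $D\bar\rho\simeq D'\bar\rho'$ whenever $D\simeq D'$ are non-sorts. Our examples use this extension.

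A symbol $c:\forall\bar\beta.\,\bar U\Rightarrow D\bar\pi$ is a *constructor* if the data symbols of $\bar\pi$ are $<_{\mathcal D}D$. Constructors may be defined by rules. Argument $j$ of $c$ is *accessible* if the data symbols of $U_j$ are $\leq_{\mathcal D}D$ and, when $D$ is a sort, $U_j$ is simple. No positivity condition is imposed.

Let $D$ be a non-sort with formal parameters $\bar\alpha$. A *lower type* of $D$ is a type $L$ of kind $*$ whose data symbols are $<_{\mathcal D}D$, and whose free variables are among the $\alpha_i$ of kind $*$.

### 3.2 Views and Notations

Let $s=f[\bar\sigma](\bar s)$ with $f:\forall\bar\alpha.\,\bar T\Rightarrow T$. A *view* of $s$ records what may be assumed about its types. It consists of:

- *generic variables*, and a map $\theta$ sending them to types;
- a list $\bar\omega$ of types with $\bar\omega\theta=\bar\sigma$;
- for some positions $p$, an *entry* $s|_p:W$ with $W\theta=\mathrm{ty}(s|_p)$;
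- equations between types, satisfied by $\theta$, and a set of *opened* positions.

The types of a view may contain *indexed symbols* $D_p$, with $D_p\theta=D$. Informally, $D_p$ is the type of those elements of $D$ that are smaller than $s|_p$.

The initial view has fresh generic variables $\bar\alpha$, the map $\theta=\{\bar\alpha\mapsto\bar\sigma\}$, the list $\bar\omega=\bar\alpha$, and the entries $s_i:T_i$. The other views are obtained from it by three operations.

- **Open.** Suppose that the unopened position $p$ has the entry $c[\bar\sigma'](\bar u):E\bar\rho$, where $c:\forall\bar\beta.\,\bar U\Rightarrow D\bar\pi$ is a constructor and $E$ is $D$ or some $D_q$. Add fresh generic variables $\bar\beta$ with $\bar\beta\theta=\bar\sigma'$, the equations $\bar\rho=\bar\pi$, and a symbol $D'_p$ for each $D'\simeq D$. For each accessible $j$, add the entry $u_j:U_j^p$, where $U_j^p$ is $U_j$ with every $D'\simeq D$ indexed by $p$. If $E=D_q$, we say that $p$ *refines* $q$, and we close this relation under transitivity.
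- **Solve.** If an equation has a generic variable $\alpha$ on one side and a type $\pi$ not containing $\alpha$ on the other, eliminate $\alpha$ by replacing it everywhere with $\pi$.
- **Fix.** If $\alpha\theta$ is simple, eliminate $\alpha$ by replacing it everywhere with $\alpha\theta$.

A position is opened at most once, and the other operations remove a variable. So $s$ has finitely many views, up to renaming.

As in CPO, a list $X$ holds the variables that were bound in the right-hand side. A type is *proper* if it is built from generic variables, type variables of $X$, constants and indexed non-sorts. A *generic type* is a proper type, or a simple type in which some sorts have been indexed. The list $X$ consists of type variables and of declarations $x:U$, with $U$ proper and $\mathrm{ty}(x)=U\theta$. Its variables are fresh for $s$ and the view.

*Subtyping* $<:$ is the least reflexive relation on generic types such that:

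- $D_p\bar\rho<:D\bar\rho$, and $D_p\bar\rho<:D_q\bar\rho$ if $p$ refines $q$;
- $U_1\to U_2<:U_1'\to U_2'$ if $U_1'<:U_1$ and $U_2<:U_2'$;
- $\forall\beta.U<:\forall\beta.U'$ if $U<:U'$.

We use the following notations.

- $s\succ t$ is the main relation, and $s\succ_=t$ means that moreover $\mathrm{ty}(s)=\mathrm{ty}(t)$. The reflexive closures are $\succeq$ and $\succeq_=$.
- $s\succ^X_Vt:U$ is an auxiliary relation, where $V$ is a view of $s$ and $U$ is a generic type.
- $s\succ_Lt$ means that $s$ is headed by a constructor with output type $D\bar\pi$, that $L$ is a lower type of $D$, and that $s\succ^\emptyset_Vt:L[\bar\pi[\bar\omega]]$ for some view $V$.

### 3.3 Ordering Definition

**Definition 1.** The relations above are the least ones satisfying the following clauses.

**1.** Let $V$ be a view of $s=f[\bar\sigma](\bar s)$, where $f:\forall\bar\alpha.\,\bar T\Rightarrow T$. Then $s\succ^X_Vt:U$ in each of these cases.

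- **(a)** The declaration $t:U$ belongs to $X$.
- **(b)** There is an entry $w:W$ such that one of the following holds:
  - $w\succeq_=t$ and $U=W$;
  - $\mathrm{ty}(w)$ is simple, $W<:\mathrm{ty}(w)$, $w\succ t$ and $U=\mathrm{ty}(t)$;
  - $W$ is $D\bar\rho$ or $D_q\bar\rho$, $w\succ_Lt$ and $U=L[\bar\rho]$.
- **(c)** $t=g[\bar\pi\theta](\bar t)$, where $g:\forall\bar\beta.\,\bar U\Rightarrow U_0$ and the $\bar\pi$ are proper, $f>_{\mathcal F}g$, $s\succ^X_Vt_j:U_j[\bar\pi]$ for all $j$, and $U=U_0[\bar\pi]$.
- **(d)** As in (c), except that $f\simeq g$ and $\bar s$ is greater than $\bar t$ for the status of $f$, as defined below.
- **(e)** $t=t_1t_2$ with $s\succ^X_Vt_1:U'\to U$ and $s\succ^X_Vt_2:U'$. Or $t=t_1(\pi\theta)$ with $\pi$ proper, $s\succ^X_Vt_1:\forall\beta.U'$ and $U=U'\{\beta\mapsto\pi\}$.
- **(f)** $U$ is proper, and $t=\lambda x.t'$ with $U=U_1\to U_2$ and $s\succ^{X,x:U_1}_Vt':U_2$. Or $t=\Lambda\beta.t'$ with $U=\forall\beta.U'$ and $s\succ^{X,\beta}_Vt':U'$. The bound variable is chosen fresh.
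- **(g)** $s\succ^X_Vt:U'$ and $U'<:U$.

We have $s\succ t$ if $\mathrm{ty}(s)\sqsupseteq\mathrm{ty}(t)$ and one of Cases 2–5 holds.

**2.** $s=f[\bar\sigma](\bar s)$, and $s\succ^\emptyset_Vt:U$ for some view $V$ and some $U$ with $T[\bar\omega]\sqsupseteq U$.

**3.** $t$ results from a $\beta$- or $\eta$-step at the root of $s$. Or $s$ is not headed by a function symbol, and $t$ results from replacing an immediate subterm $u$ of $s$ by some $u'$ with $u\succ_=u'$.

**4.** $s=u\,v$ with $\mathrm{ty}(u)$ simple, and one of the following holds:

- **(a)** $u\succ t$ or $v\succeq t$;
- **(b)** $t=t_1t_2$, and for each $k$ we have $u\succ t_k$ or $v\succeq t_k$ or $s\succ t_k$;
- **(c)** $t=\lambda y.t'$, $y\notin\mathrm{Var}(t')$ and $s\succ t'$;
- **(d)** $u=\lambda x.w$ and $w\{x\mapsto v\}\succeq t$.

**5.** $s=\lambda x.u$ with $\mathrm{ty}(s)$ simple, and one of the following holds:

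- **(a)** $u\succeq t$ and $x\notin\mathrm{Var}(t)$;
- **(b)** $t=\lambda x.u'$ and $u\succ u'$;
- **(c)** $t=\lambda y.t'$, $\mathrm{ty}(y)\neq\mathrm{ty}(x)$, $y\notin\mathrm{Var}(t')$ and $s\succ t'$;
- **(d)** $u=v\,x$, $x\notin\mathrm{Var}(v)$ and $v\succeq t$.

In Case 1d, call $i$ and $j$ *aligned* if $T_i[\bar\omega]=U_j[\bar\pi]$ and the declared types $T_i$ and $U_j$ are both data types or both not. We say that $s_i$ *matches* $t_j$ if $i,j$ are aligned and $s_i=t_j$. It *dominates* $t_j$ if one of the following holds:

- **(i)** $\mathrm{ty}(s_i)>_{\mathcal T}\mathrm{ty}(t_j)$;
- **(ii)** $i,j$ are aligned and $s_i\succ_=t_j$;
- **(iii)** $T_i$ and $U_j$ are data types, $\mathrm{ty}(s_i)\geq_{\mathcal T}\mathrm{ty}(t_j)$, $U_j[\bar\pi]=D\bar\rho$, and $s\succ^X_Vt_j:D_i\bar\rho$.

For a lexicographic status, $\bar s$ is greater than $\bar t$ if, in the reading orders, a possibly empty sequence of matching pairs is followed by a dominating pair. For a multiset status, one first cancels some disjoint matching pairs. At least one $s_i$ must remain, and each remaining $t_j$ must be dominated by a remaining $s_i$. This completes the definition.

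Cases 4 and 5 are the application and abstraction rules of CPO. They are confined to simple types because of Theorem 1. Case 1 applies at all types, but it uses an equality between type arguments only when the view justifies it.

**Example 1.** Hidden and constrained types.

Let $\mathit{bind}:\forall\alpha\beta.\,\mathit{Mon}\,\alpha\times(\alpha\to\mathit{Mon}\,\beta)\Rightarrow\mathit{Mon}\,\beta$ have a left-to-right lexicographic status. Consider the associativity law

$$\mathit{bind}[\alpha_2,\alpha_3](\mathit{bind}[\alpha_1,\alpha_2](m,F),\,G)\;\to\;\mathit{bind}[\alpha_1,\alpha_3](m,\,\lambda x.\mathit{bind}[\alpha_2,\alpha_3](F\,x,G)).$$

Opening position 1 and solving its equation gives the entries $m:\mathit{Mon}_1\alpha_1$, $F:\alpha_1\to\mathit{Mon}_1\alpha_2$ and $G:\alpha_2\to\mathit{Mon}\,\alpha_3$. Case 1d leaves two goals.

1. The term $m$ has type $\mathit{Mon}_1\alpha_1$ by Case 1b. So it is dominated by (iii), and it has type $\mathit{Mon}\,\alpha_1$ by Case 1g.
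2. The abstraction is handled by Cases 1f and 1d. Here $F\,x$ has type $\mathit{Mon}_1\alpha_2$ by Case 1e, so it too is dominated, and $G$ is an entry.

Next, let $\mathit{refl}:\forall\alpha.\,{\Rightarrow}\,\mathit{Eq}\,\alpha\,\alpha$ and $\mathit{cast}:\forall\alpha\beta.\,\mathit{Eq}\,\alpha\,\beta\times\alpha\Rightarrow\beta$. The rule $\mathit{cast}[\alpha,\alpha](\mathit{refl}[\alpha],x)\to x$ is oriented, because opening $\mathit{refl}$ identifies the two generic variables. Without its first argument the rule is Girard's $J$, and no view identifies them.

**Example 2.** Recursors of positive families.

Let $D$ be a non-sort. Let $H$ and $\bar\rho$ range over types whose data symbols are $<_{\mathcal D}D$. Positive and negative types are given by

$$P::=H\mid D\bar\rho\mid N\to P\mid\forall\beta.P,\qquad N::=H\mid P\to N\mid\forall\beta.N.$$

Take finitely many constructors $c:\forall\bar\beta.\,\bar U\Rightarrow D\bar\pi$ with positive $\bar U$. Write $U^Q$ for $U$ with $D$ replaced by a variable $Q$, and put $B_c=\forall\bar\beta.\,\bar U\to\bar U^Q\to Q\bar\pi$. The recursor $\mathit{rec}:\forall Q\bar\alpha.\,D\bar\alpha\times\bar B\Rightarrow Q\bar\alpha$ has the rules

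$$\mathit{rec}[Q,\bar\pi](c[\bar\beta](\bar x),\bar b)\;\to\;b_c\,\bar\beta\,\bar x\;m_{U_1}(x_1)\cdots m_{U_n}(x_n),$$

where

$$\begin{aligned}m_H(t)&=t,&m_{U\to U'}(t)&=\lambda y.\,m_{U'}(t\;m_U(y)),\\ m_{D\bar\rho}(t)&=\mathit{rec}[Q,\bar\rho](t,\bar b),&m_{\forall\beta.U}(t)&=\Lambda\beta.\,m_U(t\,\beta).\end{aligned}$$

Give $\mathit{rec}$ a left-to-right lexicographic status, open position 1, and solve for $\bar\alpha$. By simultaneous induction on $P$ and $N$, if Case 1 gives $t$ the type $P^1$, then it gives $m_P(t)$ the type $P^Q$; and if it gives $t$ the type $N^Q$, then it gives $m_N(t)$ the type $N^1$. The step for $D\bar\rho$ is Case 1d with (iii), and the others are Cases 1a, 1e and 1f. Since $x_j:U_j^1$ is an entry and $U_j^1<:U_j$, the rule is oriented.

When positivity is not strict, a recursive call may be made on a bound variable. No status comparison of CPO allows this.

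We now compare the ordering with CPO. By *CPO* we mean the core relation of [7, Figure 1], whose typed form is written $\succ_\tau$, extended with the two accessibility clauses of [6]:

- $f(\bar s)\succ^Xt$ if $w\succeq_\tau t$ for some $w$ accessible in some $s_i$;
- in status comparisons, $s_i$ exceeds $w\,\bar v$ if $w$ is accessible in $s_i$, $f(\bar s)\succ^X\bar v$ and $\mathrm{ty}(s_i)\sqsupseteq\mathrm{ty}(w\,\bar v)$.

In these clauses, $w$ must be reached through accessible arguments in whose types the sorts equivalent to the output sort occur only positively. Multisets are compared in one round, as above. The transitively closed multiset extension of [7] is covered by allowing $\succ_=^+$ in (ii), which leaves the well-foundedness proof unchanged.

**Proposition 1.** *On simply typed terms over a simply typed signature, $\succ$ contains CPO.*

*Proof.* We show by induction on derivations that $s\succ_\tau t$ implies $s\succ t$, and that $f(\bar s)\succ^Xt$ implies $f(\bar s)\succ^X_Vt:\mathrm{ty}(t)$ for the fully opened view $V$.

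The core rules for function symbols are instances of Cases 1a–1f, with (i) and (ii) for statuses. The rules for applications and abstractions are entered only through typed comparisons with $X=\emptyset$, and they keep $X$ empty. Hence their variable cases never apply, and their fresh variables satisfy the side conditions of Cases 4 and 5. By (T1) and (T2), their premises inherit the type condition. They are therefore instances of Cases 3–5.

An accessible subterm $w$ has an entry $w:W$, and $W<:\mathrm{ty}(w)$ by positivity. So the first clause follows from Cases 1b and 1g.

The second clause follows from (i), unless $s_i$ and $w\,\bar v$ have the same sort $A$. In that case the sorts on the path from $s_i$ to the parent position $p$ of $w$ decrease weakly from $A$, and the last one is $\geq_{\mathcal D}A$. All are thus equivalent to $A$, and $p$ is $i$ or refines $i$. Positivity gives $W<:\mathrm{ty}(\bar v)\to A_i$, so (iii) applies. $\square$

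## 4 Strong Normalization

Call a term *plain* if no type argument of a function symbol in it is a type-level abstraction. Every term of System F is plain.

**Theorem 2.** *The relation $\succ^+$ is a reduction ordering. If the ingredients are decidable, then $s\succ t$ is decidable for plain $s$ and arbitrary $t$.*

We first prove decidability. For a view of a plain term, $\theta$ maps no variable to an abstraction, so applying $\theta$ to a normal type creates no redex. A generic type $U$ with $U\theta=\sigma$ is therefore obtained from $\sigma$ by replacing some subexpressions with generic variables and indexing some symbols. There are finitely many such $U$. The same argument bounds the choices of $\pi$, $\bar\pi$ and $L$.

We simultaneously decide $s\succ t$ and compute the finite set of all $U$ such that $s\succ^X_Vt:U$. Case 1g is a closure operation on this set, and Case 2 passes from the first task to the second. Every other recursive call either decreases the size of $t$, or keeps $t$ and replaces $s$ by a strict subterm or by the reduct of Case 4d. The new left-hand side is again plain. The recursion terminates because $\beta$ is strongly normalizing in $F_\omega$.

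**Lemma 1.** *The relations $\succ$ and $\succ_L$ are stable, and $\succ$ is monotonic.*

*Proof.* A direct induction shows that $s\succ t$ implies $\mathrm{Var}(t)\subseteq\mathrm{Var}(s)$, and that $s\succ^X_Vt:U$ implies $\mathrm{Var}(t)\subseteq\mathrm{Var}(s)\cup X$ and $\mathrm{ty}(t)=U\theta$.

Let $\gamma$ be a substitution, and rename generic and bound variables away from it. The operations that produce a view of $s$ also produce a view of $s\gamma$, with the same generic types and with $\theta\gamma$ in place of $\theta$. For Fix, this holds because simple types are closed. Applying $\gamma$ to a derivation then gives a derivation: generic and simple types are unchanged, and the type ordering is stable.

Monotonicity below a function symbol follows from Cases 2, 1d and 1b, with the initial view and $\bar\pi=\bar\alpha$. For the other contexts it is Case 3. The inclusion of free variables ensures that $\Lambda$-abstractions remain well formed. $\square$

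Case 3 provides $\beta$ and $\eta$, so only well-foundedness remains.

A *reduct* of $s$ is a term $t$ with $s\succ t$. *Strongly normalizing* refers to $\succ_=$, and $h(s)$ is the ordinal height of a strongly normalizing term. A term is *neutral* if it is not headed by $\lambda$, $\Lambda$ or a constructor. Variables are neutral and have no reducts. For sets $C,C'$ of terms of types $\sigma,\tau$, let $C\Rightarrow C'$ be the set of all $s:\sigma\to\tau$ such that $s\,w\in C'$ for every $w\in C$.

### 4.1 Simple Types

We first fix a set $[\![\sigma]\!]$ for each simple type $\sigma$, without quantifying over candidates. Put $[\![\sigma\to\tau]\!]=[\![\sigma]\!]\Rightarrow[\![\tau]\!]$. Sorts are interpreted class by class, along $>_{\mathcal D}$.

For a sort $A$ of the current class and an ordinal $\mu$, the *stage* $Z_\mu(A)$ is the set of strongly normalizing terms $s:A$ such that every $s'$ with $s\succ_=^*s'$ satisfies two conditions.

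- **(S1)** If $s'=c[\bar\sigma](\bar u)$ for a constructor $c$ with argument types $\bar U$, then there is $\mu'<\mu$ such that $u_j\in[\![U_j]\!]^{\mu'}$ for all accessible $j$. The superscript means that the sorts of the current class are read as their stages $Z_{\mu'}$.
- **(S2)** Every reduct $t$ of $s'$ with $\mathrm{ty}(t)\neq A$ belongs to $[\![\mathrm{ty}(t)]\!]$. This set is already defined, by (T4).

The stages increase with $\mu$, so they are all constant from some ordinal $\infty$ on. We put $[\![A]\!]=Z_\infty(A)$. A term $t$ of simple type is *computable* if $t\in[\![\mathrm{ty}(t)]\!]$. Its subterms may have arbitrary types.

Let $C$ be a set of terms of an arbitrary type $\sigma$. A term *fits* $C$ if it belongs to $C$, or if it is a computable term of a simple type other than $\sigma$. We call $C$ a *candidate* if:

- **(C1)** its elements are strongly normalizing;
- **(C2)** the reducts of its elements fit $C$;
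- **(C3)** it contains every neutral term of type $\sigma$ all of whose reducts fit $C$.

In particular, a candidate contains the variables of its type.

**Lemma 2.** *Let $\sigma$ be simple. Then $[\![\sigma]\!]$ is a candidate. Moreover:*

- **(C4)** *If $\lambda x.u$ has type $\sigma$ and $u\{x\mapsto w\}$ is computable for all computable $w$, then $\lambda x.u$ is computable.*

*Proof.* We follow the computability proof of [7], by induction on the relation of (T3). For a sort, (C1)–(C3) hold by definition. Let $\sigma=\sigma_1\to\sigma_2$. A variable $x:\sigma_1$ is computable by induction.

*(C1).* If $s$ is computable, then $s\,x$ is strongly normalizing. By monotonicity, so is $s$.

*(C2).* Let $s$ be computable and $s\succ t$. By (T2) there are two cases. If $\sigma_2\sqsupseteq\mathrm{ty}(t)$, then $s\,x\succ t$ by Case 4a, and (C2) at $\sigma_2$ applies. Otherwise $\mathrm{ty}(t)=\sigma_1\to\sigma_2'$ with $\sigma_2\sqsupseteq\sigma_2'$. For every computable $w$, Case 4b gives $s\,w\succ t\,w$. So $t\,w$ is computable, and hence so is $t$.

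*(C3).* We prove a stronger statement.

> $(\ast)$ Suppose that all reducts of $s:\sigma$ are computable. If $s=\lambda x.u$, suppose also that $u\{x\mapsto w\}$ is computable for all computable $w$. Then $s$ is computable.

We show that $s\,w$ is computable for each computable $w$, by induction on $h(w)$. This term is neutral, so it suffices to show that each of its reducts $t$ is computable. We use an inner induction on the size of $t$.

- In Case 3, $t$ is $s'w$ with $s\succ_=s'$, or $s\,w'$ with $w\succ_=w'$, or $u\{x\mapsto w\}$. The assumptions cover the first and third forms, and the induction on $h(w)$ covers the second.
- In Case 4a, use the assumption on $s$, or (C2) at $\sigma_1$.
- In Case 4b, each $t_k$ is computable, as in Case 4a or by the inner induction. Hence $t_1t_2$ is computable.
- In Case 4c, $t'$ is computable by the inner induction and does not contain $y$. Since $\sigma>_{\mathcal T}\mathrm{ty}(t)$, we can apply (C4) at $\mathrm{ty}(t)$.
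- In Case 4d, use the assumption on $u$ and (C2) at $\sigma_2$.

*(C4).* Taking $w=x$ shows that $u$ is computable, so we may use induction on $h(u)$. By $(\ast)$, it suffices to show that each reduct $t$ of $\lambda x.u$ is computable. We again use an inner induction on the size of $t$. Here Case 3 is subsumed by Cases 5b and 5d.

- In Case 5a, use (C2) at $\sigma_2$.
- In Case 5b, stability and (C2) at $\sigma_2$ show that $u'\{x\mapsto w\}$ is computable for all computable $w$. If $u\succ_=u'$, use the induction on $h(u)$. Otherwise $\sigma>_{\mathcal T}\mathrm{ty}(t)$, and (C4) at $\mathrm{ty}(t)$ applies.
- In Case 5c, $t'$ is computable by the inner induction, and again $\sigma>_{\mathcal T}\mathrm{ty}(t)$, so (C4) applies.
- In Case 5d, $v\,w=u\{x\mapsto w\}$ is computable for all computable $w$. So $v$ is computable, and we use (C2) at $\sigma$. $\square$

### 4.2 Candidate Interpretations

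**Definition 2.** A *value* $a$ lies over a type $\mathrm{ty}(a)$, and is defined by induction on its kind.

- A value over a type $\sigma$ of kind $*$ is a pair $(\sigma,C)$, where $C$ is a candidate of type $\sigma$. If $\sigma$ is simple, we require $C=[\![\sigma]\!]$.
- A value over a type $\rho$ of kind $\kappa\to\kappa'$ is a pair $(\rho,\Phi)$, where $\Phi$ maps each value $b$ of kind $\kappa$ to a value over $\rho\;\mathrm{ty}(b)$.

These are the usual typed candidates of $F_\omega$ [9], except for the requirement at simple types. We often identify a value with its second component. Every type has a value over it: at a non-simple type of kind $*$, take the strongly normalizing terms, and proceed by induction on kinds.

For a value $\Phi$ over $\rho:\kappa\to*$, let $\forall\Phi$ be the set of terms $s:\forall_\kappa\rho$ such that $s\;\mathrm{ty}(b)\in\Phi(b)$ for all values $b$ of kind $\kappa$.

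**Lemma 3.** *Let $a,a'$ be values of kind $*$, and let $\Phi$ be a value of kind $\kappa\to*$.*

1. *Both $a\Rightarrow a'$ and $\forall\Phi$ are values.*
2. *If $u\{x\mapsto w\}\in a'$ for all $w\in a$, then $\lambda x.u\in a\Rightarrow a'$.*
3. *If $u\{\beta\mapsto\mathrm{ty}(b)\}\in\Phi(b)$ for all $b$, then $\Lambda\beta.u\in\forall\Phi$.*

*Proof.* If $\mathrm{ty}(a)\to\mathrm{ty}(a')$ is simple, then $a$ and $a'$ are the prescribed values, and Lemma 2 gives the statements about $a\Rightarrow a'$.

Suppose that this type is not simple, and let $s$ have this type. All reducts of $s$ have the same type as $s$, and only Case 3 applies to $s\,w$. Property (C1) follows by applying $s$ to a variable, and (C2) follows from monotonicity. For (C3), let $s$ be neutral with all its reducts in $a\Rightarrow a'$, and let $w\in a$. The reducts of $s\,w$ have the form $s'w$ or $s\,w'$. They belong to $a'$, by assumption or by induction on $h(w)$. Hence $s\,w\in a'$.

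For part 2, note that $u\in a'$, and use induction on $(h(u),h(w))$. A reduct of $(\lambda x.u)\,w$ is $u\{x\mapsto w\}$, $(\lambda x.u')\,w$ or $(\lambda x.u)\,w'$; an $\eta$-step on $\lambda x.u$ gives the first form. By stability, $u'$ inherits the assumption on $u$. So all reducts belong to $a'$, and (C3) applies.

A quantified type is never simple. The same arguments therefore apply to $\forall\Phi$, with $\mathrm{ty}(b)$ in place of $w$ and no steps in the argument. In part 3, a value over $\beta$ shows that $u$ is strongly normalizing. $\square$

Once its constants have values, a type $\pi$ has a value $[\![\pi]\!]_\xi$ under any assignment $\xi$ of values to its variables. This value lies over the corresponding instance of $\pi$. We interpret $\to$ and $\forall_\kappa$ as in Lemma 3, application by application, and abstraction by the function $b\mapsto[\![\pi]\!]_{\xi,\beta\mapsto b}$. As in any extensional model of the simply typed $\lambda$-calculus, the interpretation is invariant under $\beta\eta$, and

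$$[\![\pi\{\beta\mapsto\rho\}]\!]_\xi=[\![\pi]\!]_{\xi,\;\beta\mapsto[\![\rho]\!]_\xi}.$$

We use this equation without further mention.

It remains to interpret the non-sorts, again class by class. For values $\bar a$, the stage $Z_\mu(D,\bar a)$ is the set of strongly normalizing terms $s:D\;\mathrm{ty}(\bar a)$ such that every $s'$ with $s\succ_=^*s'$ satisfies two conditions.

- **(D1)** If $s'=c[\bar\sigma](\bar u)$ for a constructor $c:\forall\bar\beta.\,\bar U\Rightarrow D\bar\pi$, then there are $\mu'<\mu$ and values $\bar b$ over $\bar\sigma$ such that $[\![\bar\pi]\!]_{\bar b}=\bar a$, and $u_j\in[\![U_j]\!]^{\mu'}_{\bar b}$ for all accessible $j$.
- **(D2)** If $s'\succ_Lt$, then $t\in[\![L]\!]_{\bar a}$.

The superscript again means that the symbols of the current class are read as their stages. This is legitimate: the type $D\;\mathrm{ty}(\bar a)$ is not simple, and each stage is a candidate because (D1) and (D2) are vacuous for neutral terms. So each stage defines a value over $D$. The types $\bar\pi$ and $L$ contain only symbols already interpreted.

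The stages increase, and are all constant from some ordinal $\infty$ on. We interpret $D$ by its stage $\infty$. For sorts and non-sorts alike, the *rank* of $s$ at $\bar a$ is the least $\mu$ with $s\in Z_\mu(D,\bar a)$. It does not increase along $\succ_=$.

### 4.3 Computability Properties

Given ordinals $\mu_p$, we interpret generic types by reading $D_p$ as stage $\mu_p$ of $D$. A proper type denotes a value. A simple type with indexed sorts denotes a set built from stages by $\Rightarrow$. This set is closed under $\succ_=$, by monotonicity, but it need not be a value. That is why Definition 1 allows only proper types in abstractions and instantiations.

**Lemma 4.** *Let $s=f[\bar\sigma](\bar s)$, let $\bar a$ be values over $\bar\sigma$, and suppose that $s_i\in[\![T_i]\!]_{\bar a}$ for all $i$. For every view of $s$, there are a value $\xi(\alpha)$ over $\alpha\theta$ for each generic variable $\alpha$, and an ordinal $\mu_p$ for each opened position $p$, such that:*

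1. *$[\![\bar\omega]\!]_\xi=\bar a$, and the two sides of each equation have the same value;*
2. *$w\in[\![W]\!]_\xi$ for each entry $w:W$;*
3. *if $p$ is opened and has the entry $w:E\bar\rho$, then $\mu_p$ is less than the rank of $w$ at $[\![\bar\rho]\!]_\xi$.*

*Moreover, $U<:U'$ implies $[\![U]\!]\subseteq[\![U']\!]$ under every extension of $\xi$.*

*Proof.* We use induction on the construction of the view. Initially, take $\xi(\bar\alpha)=\bar a$.

For Open, the term $w$ has a rank $\mu$ at $[\![\bar\rho]\!]_\xi$, by part 2. Condition (D1) or (S1) for stage $\mu$ supplies an ordinal $\mu_p<\mu$. For a non-sort it also supplies values $\bar b$; for a sort we take any values $\bar b$ over $\bar\sigma'$. Put $\xi(\bar\beta)=\bar b$. The new equations and entries are exactly what the condition asserts.

For Solve, $\xi(\alpha)=[\![\pi]\!]_\xi$ by part 1. For Fix, $\xi(\alpha)=[\![\alpha\theta]\!]$, because there is only one value over a simple type. In both cases the replacement changes the value of no type.

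If $p$ refines $q$, parts 2 and 3 give $\mu_p<\mu_q$. Since the stages increase, the last statement follows by induction on $<:$. $\square$

**Lemma 5.** *Let $f:\forall\bar\alpha.\,\bar T\Rightarrow T$, let $\bar a$ be values over $\bar\sigma$, and suppose that $s_i\in[\![T_i]\!]_{\bar a}$ for all $i$. Then $s=f[\bar\sigma](\bar s)$ belongs to $[\![T]\!]_{\bar a}$.*

*Proof.* If the declared type $T_i$ is a data type $D\bar\rho$, let $r_i$ be the rank of $s_i$ at $[\![\bar\rho]\!]_{\bar a}$. Otherwise let $r_i=0$. The *weight* of the $i$-th argument is the triple

$$(\text{class of }\mathrm{ty}(s_i)\text{ modulo }\simeq,\;\;r_i,\;\;h(s_i)).$$

Weights are ordered lexicographically. The outer induction is on triples $(f,\bar a,\bar s)$, ordered first by $>_{\mathcal F}$ and then by comparing the weights according to the status.

Fix a view $V$ of $s$, with $\xi$ and the $\mu_p$ given by Lemma 4.

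> **Claim.** Extend $\xi$ to the type variables of $X$. Let $\delta$ be a substitution of domain $X$ such that $\beta\delta=\mathrm{ty}(\xi(\beta))$ for each $\beta$ in $X$, and $x\delta\in[\![U']\!]_\xi$ for each $x:U'$ in $X$. If $s\succ^X_Vt:U$, then $t\delta\in[\![U]\!]_\xi$.

We prove the claim by an inner induction on the derivation. Note that $\delta$ leaves $s$ and its entries unchanged.

- **Case 1a** is the assumption on $\delta$.

- **Case 1b.** We have $w\in[\![W]\!]_\xi$. By stability, the comparison of $w$ with $t$ also holds with $t\delta$. The first alternative follows from closure under $\succ_=$. In the second, $w$ is computable by subtyping, and (C2) applies. The third follows from (D2).

- **Case 1c.** Let $\bar b=[\![\bar\pi]\!]_\xi$. These values lie over $\bar\pi\theta\delta$. By the inner hypothesis, $t_j\delta\in[\![U_j]\!]_{\bar b}$ for all $j$. The outer hypothesis for $(g,\bar b,\bar t\delta)$ gives $t\delta\in[\![U_0]\!]_{\bar b}=[\![U]\!]_\xi$.

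- **Case 1d.** We argue as in Case 1c. It remains to show that matching arguments have equal weights and that dominated arguments have smaller weights.

  Suppose that $i,j$ are aligned. If $T_i=D\bar\rho$ and $U_j=D\bar\rho'$, then $\bar\rho[\bar\omega]=\bar\rho'[\bar\pi]$, so $[\![\bar\rho]\!]_{\bar a}=[\![\bar\rho']\!]_{\bar b}$. The two ranks are thus taken at the same values. Otherwise both second components are $0$. Hence matching gives equal weights. In (ii), the type is unchanged, the rank does not increase, and the height decreases.

  In (i), stability gives $\mathrm{ty}(s_i)>_{\mathcal T}\mathrm{ty}(t_j\delta)$.

  In (iii), stability gives $\mathrm{ty}(s_i)\geq_{\mathcal T}\mathrm{ty}(t_j\delta)$. The inner hypothesis puts $t_j\delta$ in stage $\mu_i$, at the values used for its weight. The entry at position $i$ has type $T_i[\bar\omega]$, so $\mu_i<r_i$ by Lemma 4. The weight therefore decreases.

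- **Case 1e** follows from the definitions of $\Rightarrow$ and $\forall\Phi$, taking the value $[\![\pi]\!]_\xi$ in the second alternative.

- **Case 1f.** Extend $\delta$ by $x\mapsto w$ for an arbitrary $w\in[\![U_1]\!]_\xi$, or extend $\xi$ and $\delta$ by an arbitrary value for $\beta$. The inner hypothesis then gives the assumption of part 2 or part 3 of Lemma 3.

- **Case 1g** follows from the last statement of Lemma 4.

This proves the claim. Every reduct of $s$ arises from Case 2, and $[\![T[\bar\omega]]\!]_\xi=[\![T]\!]_{\bar a}$. So, by the claim with $X=\emptyset$, every reduct of $s$ fits $[\![T]\!]_{\bar a}$. If $f$ is not a constructor, then $s$ is neutral and (C3) concludes.

Suppose that $f$ is a constructor and $T=D\bar\pi$. The $\succ_=$-reducts of $s$ belong to stage $\infty$, so only the conditions for $s'=s$ remain to be checked. Condition (S2) holds because the reducts fit. Condition (D2) is the claim for $U=L[\bar\pi[\bar\omega]]$. Condition (S1) or (D1) holds with $\mu'=\infty$ and $\bar b=\bar a$. Hence $s$ belongs to stage $\infty+1$, which equals stage $\infty$. $\square$

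### 4.4 Strong Normalization

**Lemma 6.** *Let $\xi$ assign values to the type variables. Let $\gamma$ be a substitution such that $\alpha\gamma=\mathrm{ty}(\xi(\alpha))$ for all $\alpha$, and $x\gamma\in[\![\mathrm{ty}(x)]\!]_\xi$ for all $x\in\mathrm{Var}(t)$. Then $t\gamma\in[\![\mathrm{ty}(t)]\!]_\xi$.*

*Proof.* By induction on $t$. Variables and both forms of application are immediate. Both forms of abstraction follow from Lemma 3. For $f[\bar\sigma](\bar t)$, apply Lemma 5 with $\bar a=[\![\bar\sigma]\!]_\xi$. $\square$

Choose $\xi(\alpha)$ over $\alpha$ and take $\gamma$ to be the identity. By (C1), every term is strongly normalizing. A $\succ$-sequence changes type only finitely often, because $>_{\mathcal T}$ is well-founded. So $\succ$ is well-founded, and Theorem 2 is proved.

## 5 The Calculus of Constructions

### 5.1 Translation

We use the stratified presentation of the calculus, with kinds $K$, families $A$ and objects $M$:

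$$\begin{aligned}K&::=*\mid\Pi y{:}C.K\\ A&::=\alpha\mid D\mid\Pi y{:}C.A\mid\lambda y{:}C.A\mid A\,e\\ M&::=x\mid f(\bar e)\mid\lambda y{:}C.M\mid M\,e\end{aligned}$$

A binding $y{:}C$ is $x{:}A$ or $\alpha{:}K$. An argument $e$ is a family or an object, and $E$ denotes any expression.

The signature consists of successively well-formed closed declarations $D:K_D$ and $f:(y_1{:}C_1)\dots(y_n{:}C_n)A$. The typing rules are the usual ones, together with the rule that $f(\bar e)$ has type $A\{\bar y\mapsto\bar e\}$ when each $e_i$ has type $C_i\{\bar y\mapsto\bar e\}$. Conversion may be any relation contained in the congruence generated by $\beta$, $\eta$ and arbitrary equations between objects. In particular, it may include the rewrite rules. Simple types are built by $\Pi$ from designated sorts $D:*$.

Erasing the dependencies on objects gives a kind $\kappa(K)$ and a type $E^\circ$ of $F_\omega$, for $E$ a kind or a family. Let $o$ be a new data symbol of kind $*$, least among the non-sorts.

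$$\kappa(*)=*,\qquad\kappa(\Pi x{:}A.K)=\kappa(K),\qquad\kappa(\Pi\alpha{:}K.K')=\kappa(K)\to\kappa(K'),$$

$$*^\circ=o,\qquad\alpha^\circ=\alpha,\qquad D^\circ=D,$$

$$\begin{aligned}(\Pi x{:}A.E)^\circ&=A^\circ\to E^\circ,&(\Pi\alpha{:}K.E)^\circ&=\forall\alpha{:}\kappa(K).\,K^\circ\to E^\circ,\\ (\lambda x{:}A.B)^\circ&=B^\circ,&(\lambda\alpha{:}K.B)^\circ&=\lambda\alpha{:}\kappa(K).\,B^\circ,\\ (A\,M)^\circ&=A^\circ,&(A\,B)^\circ&=A^\circ B^\circ.\end{aligned}$$

Reductions may also occur inside types. To record them, we translate every expression $E$ to a term $|E|$. A binding $x{:}A$ becomes $x:A^\circ$. A binding $\alpha{:}K$ becomes a type variable $\alpha:\kappa(K)$ together with a term variable $x_\alpha:K^\circ$. This translates an environment $\Gamma$ to $\Gamma^\circ$. Accordingly, $\lambda^\circ y.t$ stands for $\lambda x.t$ or $\Lambda\alpha.\lambda x_\alpha.t$.

Each $D$ receives the kind $\kappa(K_D)$. Each $f$ receives the declaration $\forall\bar\alpha.\,C_1^\circ\times\dots\times C_n^\circ\Rightarrow A^\circ$, where $\bar\alpha$ lists the family variables among $\bar y$. We add constants $\mathit{star}:o$ and $d_D:K_D^\circ$, and two symbols

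$$\mathit{pi}:\forall\alpha.\,o\times\alpha\Rightarrow o,\qquad\mathit{ann}:\forall\alpha.\,o\times\alpha\Rightarrow\alpha.$$

We omit their type argument, which is the type of their second argument. Note that $\mathit{ann}(a,t)\succ_=t$, by Cases 2 and 1b. The translation is:

$$|{*}|=\mathit{star},\qquad|D|=d_D,\qquad|x|=x,\qquad|\alpha|=x_\alpha,$$

$$|E\,M|=|E|\,|M|,\qquad|E\,A|=|E|\,A^\circ\,|A|,\qquad|f(\bar e)|=f[\bar A^\circ](|\bar e|),$$

$$|\Pi y{:}C.E|=\mathit{pi}(|C|,\lambda^\circ y.|E|),\qquad|\lambda y{:}C.E|=\begin{cases}\lambda^\circ y.|E|&\text{if $C$ is a simple type,}\\ \mathit{ann}(|C|,\lambda^\circ y.|E|)&\text{otherwise.}\end{cases}$$

Here $\bar A$ lists the families among $\bar e$. We compare objects by comparing their translations. Simply typed terms translate to themselves, so Proposition 1 carries over.

For a substitution $\gamma$, let $|\gamma|$ map $x$ to $|x\gamma|$, $\alpha$ to $(\alpha\gamma)^\circ$, and $x_\alpha$ to $|\alpha\gamma|$. Saying that $|E|$ is *well typed* includes that all the types written in it are well kinded.

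**Lemma 7.**

1. *We have $(E\gamma)^\circ=E^\circ|\gamma|$. The term $|E\gamma|$ is obtained from $|E||\gamma|$ by replacing some subterms $\mathit{ann}(a,t)$ by $t$. No replacement is needed if all abstractions of $E$ have simple annotations.*
2. *If $\Gamma\vdash e:C$, then $|e|$ has type $C^\circ$ in $\Gamma^\circ$, and $e^\circ$ has kind $\kappa(C)$ when $e$ is a family. If $K$ is a well-formed kind, then $K^\circ$ has kind $*$ and $|K|$ has type $o$.*
3. *If $|E|$ is well typed and $E\to_{\beta\eta}E'$, then $|E'|$ is well typed and $|E|\succ_=^+|E'|$.*

*Proof.* Part 1 is by induction on $E$. The only discrepancy is that an annotation may become simple under $\gamma$.

Part 2 is by induction on the signature and the typing derivation. The rules for variables, products and abstractions follow the clauses of the translation. The rules for applications and symbols use part 1 and $\kappa(K\gamma)=\kappa(K)$.

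For the conversion rule, note that $\kappa$ is invariant under conversion. An equation between objects leaves $C^\circ$ unchanged, and a $\beta\eta$-step on $C$ induces at most one such step on $C^\circ$. So the erasures of two convertible expressions are $\beta\eta$-convertible as untyped $\lambda$-terms. Both are well kinded by induction. By the Church–Rosser theorem they have the same normal form, since the kind annotations of a normal form are determined by its kind and the kinds of its free variables.

For part 3, first consider a step at the root. Remove the outer $\mathit{ann}$ of the abstraction, if there is one. Then perform one $\beta$- or $\eta$-step if the bound variable is an object variable, and two if it is a family variable. For $\beta$, finish with the replacements of part 1.

Now consider a step inside $E$. A simple annotation contains no redex, so the translation of the redex occurs as a subterm of $|E|$. Rewrite this subterm, using monotonicity. Every other trace of the redex lies in a type of $|E|$. Such a type is unchanged or undergoes a $\beta\eta$-step, so it remains well kinded and equal modulo $\beta\eta$. If an annotation has become simple, remove its $\mathit{ann}$. $\square$

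### 5.2 Strong Normalization

A *rule* $l\to r$ is a pair of objects of the same type in some environment, such that the free variables of $r$ occur in $l$. We assume that the abstractions of $l$, if any, have simple annotations. A step replaces $l\gamma$ by $r\gamma$, for a well-typed substitution $\gamma$, anywhere in an expression, including inside its types.

**Theorem 3.** *Let $R$ be a set of rules such that $|l|\succ|r|$ for every $l\to r$ in $R$. Then every typable expression of the Calculus of Constructions is strongly normalizing under $\beta$, $\eta$ and $R$.*

*Proof.* Parts 1 and 2 of Lemma 7 show that $|l|$ and $|r|$ have the same type, and that $|\gamma|$ is a substitution of $F_\omega$. By stability and part 1,

$$|l\gamma|=|l||\gamma|\;\succ_=\;|r||\gamma|\;\succ_=^*\;|r\gamma|.$$

This extends to contexts as in the proof of part 3. A typable expression has a well-typed translation. An infinite reduction from it would therefore give an infinite $\succ$-sequence, contrary to Theorem 2. $\square$

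The proof needs only that $|\gamma|$ be well typed. If every variable of $l$ occurs as an argument of a function symbol, this follows from the typing of $|l\gamma|$, because the declaration and the type arguments of that symbol determine the type of the argument. For such rules the theorem holds with purely syntactic matching.

Finally, consider a strictly positive family $D:\Pi\bar p.\Pi\bar z.*$, with parameters $\bar p$ and indices $\bar z$. Its constructors have declarations $c:(\bar p)(\bar x{:}\bar C)\,D\,\bar p\,\bar m$. Each $C_k$ either does not contain $D$, or is *recursive*, that is, of the form $\Pi\bar y{:}\bar Y.\,D\,\bar p\,\bar n$. The symbol $D$ occurs nowhere else in these declarations. All these lists of variables may mix object and family variables.

The dependent recursor takes a predicate $Q:\Pi\bar z.\,D\,\bar p\,\bar z\to*$ and branches $\bar b$. It has the left-linear rules

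$$\mathit{rec}(\bar p,Q,\bar b,\bar z,c(\bar p',\bar x))\;\to\;b_c\,\bar x\,\bar r,\qquad r_k=\lambda\bar y{:}\bar Y.\,\mathit{rec}(\bar p,Q,\bar b,\bar n,x_k\,\bar y),$$

with one $r_k$ for each recursive $C_k$.

Take $D$ to be a non-sort, above $o$ and the other data symbols of its declarations, with all types $D\bar\rho$ equivalent. Put $\mathit{rec}$ above the other symbols of the translated right-hand sides, with a lexicographic status that reads the last argument first.

**Proposition 2.** *With these choices, Theorem 3 remains true when the recursor rules, applied by syntactic matching, are added to $R$.*

*Proof.* Apply to the translated rule the type substitution that sends the family variables among $\bar p'$ to those among $\bar p$, and the family variables among $\bar z$ to the corresponding $\bar m^\circ$. The result is a well-typed rule $l_0\to r_0$ of $F_\omega$.

Suppose that a redex has a well-typed translation. The typing of its last argument forces exactly these type equalities, and each term variable is an argument of a function symbol. So the translation is an instance of $l_0$. As in Theorem 3, it suffices to show $l_0\succ r_0$.

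Open the last argument of $l_0$, at position $i$. Solve the equations for the parameters of $c$ and for $\bar z$. The map $\theta$ is now a renaming of the generic variables, which we treat as the identity. Every term variable is an entry with its own type, except that the type of a recursive $x_k$ ends in $D_i$. Case 1g removes this index where needed.

We can therefore follow the typing derivation of $r_0$ using Case 1. Symbols other than $\mathit{rec}$ are handled by Case 1c. In each recursive call, Cases 1b, 1a and 1e give the last argument a type headed by $D_i$. So it is dominated by (iii), and Case 1d applies. $\square$

## 6 Conclusion

The computability path ordering extends to the Calculus of Constructions with object-level rules, as asked in [5, 6]. Its rules for function symbols carry over to all types once they are read through the declarations of the symbols. Its rules for applications and abstractions carry over at simple types, and Theorem 1 shows that their subterm case can go no further among the types of System F.

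Several questions remain. We have not incorporated the minimal-type subterms of [5], or the small symbols and further accessibility refinements of [7]. We claim no inclusion of the criteria of [3, 4, 17]. We do not know whether $s\succ t$ is decidable when $s$ is not plain. The main open case is rewriting on types, and in particular strong elimination, to which the erasure of Section 5 does not apply.
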